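# Sample Out-of-Sample Inference for Arbitrary Distributions, with Optimal Error Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Kang found the limit law of the Sample Out-of-Sample (SOS) profile function for quadratic cost, regular densities, and a number of scenarios proportional to the sample size. We prove a Gaussian approximation that holds for every distribution with finite nonsingular covariance, every finite cost, and every finite scenario set. It yields a data-driven uncertainty size that requires no knowledge of a dimension, a density or a rate. For bounded estimating functions, the error is $O(n^{-1/2})$ in distribution and $O(\sqrt{\log n/n})$ in coverage. Both orders are optimal, including the logarithm. We also obtain explicit limit laws without smoothness of the densities, on manifolds, and for any number of scenarios.

**Subject classifications:** Non-parametric statistics; Probability; Distributionally Robust Optimization.

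## 1. Introduction

This paper determines how generally, and how accurately, SOS inference can be calibrated. In data-driven Distributionally Robust Optimization (DRO), a decision is protected against all models within transport cost $\delta$ of the empirical measure of a sample $X_1,\dots,X_n$. In the SOS framework of Blanchet and Kang [1], these models must be supported on the sample and on $m$ additional scenarios. The SOS profile function $R_n$ is the least $\delta$ for which one of them satisfies the estimating equation at the true parameter. The natural choice of $\delta$ is therefore a quantile of $R_n$.

Theorem 1 of [1] gives the limit law of $R_n$ for a mean in $\mathbb R^l$. The scaling is $n$ for $l\le2$ and $n^{1/2+3/(2l+2)}$ for $l\ge3$. The theorem assumes quadratic cost, $m=[\kappa n]$ i.i.d. scenarios, and positive densities, with bounded gradients when $l\ge2$. It gives no error bound, and for $l\ge 2$ its use requires density estimation.

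We start from the identity $R_n=\Phi_n(S_n)$. Here $S_n$ is the normalized sum of the estimating function, and $\Phi_n$ is a random convex function computed from the same data. Our contributions are as follows.

**A)** With no assumption beyond a finite nonsingular covariance, $S_n$ can be replaced by a Gaussian vector *independent of $\Phi_n$* (Theorem 1). The error has the optimal order under moments of any order $\nu\in(2,\infty]$ (Theorem 3).

**B)** The resulting data-driven choice of $\delta$ has asymptotically exact coverage. The error bound has an extra square root of a logarithm (Theorem 2), which cannot be removed (Theorem 3).

**C)** We identify the explicit limit for every growth rate of $m$ (Theorem 4). In the setting of [1, Theorem 1], the densities may be arbitrary for $l\le2$ and need only be square integrable for $l\ge3$. Square integrability of the data density is necessary (Corollary 1).

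The importance of intrinsic dimension for SOS was put forward in [2]. For unrestricted support, the limit law is due to Blanchet, Kang and Murthy [3]. Lin, Blanchet, Glynn and Nguyen [4] obtain coverage error $n^{-1}$, up to logarithms, for that statistic under smoothness, eighth-moment and Cramér conditions. Their expansion uses freely chosen destinations and does not cover SOS. The Berry–Esseen bounds for nonlinear statistics in [5, 6] concern a sum plus a small remainder falling in a fixed convex set. Our convex sets are random and need not concentrate.

The proof rests on a coupling, and it borrows several ideas. Adjusting a parameter until a simulated statistic takes a prescribed value comes from conditional Monte Carlo [7]. Our change of variables is of the kind that gives the exact density of regression quantiles [8]. Swapping observations with independent copies is classical; see [9] for a recent use with fixed convex sets. The first assertion of Lemma 3 is the known total sensitivity bound [10].

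Section 2 motivates the generality, and Section 3 gives the definitions. The results are stated in Section 4 and discussed in Section 5. All proofs are in Section 6.

## 2. Motivating Settings

Both applications proposed in [1] lead outside the density setting. In semi-supervised classification, labels are discrete, predictors may lie on an unknown lower-dimensional set, and unlabeled points may far outnumber labeled ones. In stress testing, scenarios may be chosen by hand and insurance losses often have atoms. Theorems 1 and 2 allow all these features.

## 3. Basic Definitions

Let $\mathcal S$ be a measurable space, $h=h(\theta_*,\cdot):\mathcal S\to\mathbb R^q$ a measurable estimating function, and $c:\mathcal S^2\to[0,\infty)$ a measurable cost with $c(x,x)=0$. Let $\mathcal Y$ be a finite, possibly empty, list of scenarios.

For a finite list $\mathbf x$ of points, a *plan* is a nonnegative array $(\pi_{xz})$ with row sums one. Rows are indexed by the entries of $\mathbf x$, and columns by the entries of $\mathbf x$ and $\mathcal Y$. Its *displacement* and *cost* are
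$$
n^{-1/2}\sum_{x,z}\pi_{xz}\,(h(x)-h(z))\qquad\text{and}\qquad n^{-1}\sum_{x,z}\pi_{xz}\,c(x,z),
$$
whatever the length of $\mathbf x$. Let $\Phi_{\mathbf x}(y)$ be the least cost of a plan with displacement $y$, or $\infty$ if there is none. Put
$$
K_{\mathbf x}(t)=\{y:\Phi_{\mathbf x}(y)\le t\},\qquad 0\le t\le\infty .
$$
For finite $t$ this is a polytope containing $0$. It grows with $t$ and when entries are added to $\mathbf x$. We write $\Phi_n$ and $K_n$ when $\mathbf x=(X_1,\dots,X_n)$.

**Definition 1.** The SOS profile function is
$$
R_n=\Phi_n(S_n),\qquad S_n=n^{-1/2}\sum_{i=1}^n h(X_i).
$$

A plan has displacement $S_n$ exactly when $h$ has mean zero under the transported measure. Thus $c=|x-z|^2$ gives the explicit SOS function of [1], and $c=|h(x)-h(z)|^2$ gives the implicit one.

We write $\gamma$ for the standard Gaussian measure and $\varphi$ for its density.

## 4. Main Results

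### 4.1. SOS Function for Arbitrary Distributions

**A1)** The $X_i$ are i.i.d. with law $P$, $\mathbb Eh(X_1)=0$, and $\Sigma=\mathrm{Var}(h(X_1))$ is finite and nonsingular.

**A2)** The list $\mathcal Y$ is deterministic or independent of the sample.

The error is measured by
$$
\mu_n=n^{-1/2}\Big(\mathbb E\max_{i\le n}|\Sigma^{-1/2}h(X_i)|^2\Big)^{1/2}.
$$
With $H=|\Sigma^{-1/2}h(X_1)|$, we have $\mu_n^2\le\epsilon^2+\mathbb E[H^2;H>\epsilon\sqrt n]$ for every $\epsilon>0$. Hence A1) alone gives $\mu_n\to0$. Moreover,
$$
\sqrt{q/n}\le\mu_n\le n^{1/\nu-1/2}\|H\|_{L^\nu},\qquad 2\le\nu\le\infty .
$$

**Theorem 1 (Gaussian Approximation).** *Assume A1)–A2), and let $Z\sim N(0,\Sigma)$ be independent of the sample and the scenarios. For every $n$,*
$$
\sup_{t\ge0}\big|\mathbb P(R_n\le t)-\mathbb P(\Phi_n(Z)\le t)\big|\le C_q\,\mu_n,
$$
*where $C_q$ depends only on $q$.*

### 4.2. Evaluating the Uncertainty Size

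Let $\Sigma_n$ be the centered sample covariance of the $h(X_i)$, with divisor $n$. Define
$$
\hat\delta_\alpha=\inf\{t\ge0: N(0,\Sigma_n)(K_n(t))\ge\alpha\}.
$$
This is a quantile of the linear program defining $R_n$ when its right-hand side is drawn from $N(0,\Sigma_n)$, so it can be evaluated by simulation. For means, $\hat\delta_\alpha$ does not depend on $\theta_*$. For general equations it is computed at the parameter being tested.

**Theorem 2 (Coverage).** *Assume A1)–A2), and that $c(x,z)>0$ whenever $h(x)\ne h(z)$. For every $n$,*
$$
\sup_{0<\alpha<1}\big|\mathbb P(R_n\le\hat\delta_\alpha)-\alpha\big|\le C_q\,\mu_n\sqrt{\log(e+1/\mu_n)} .
$$

**Theorem 3 (Optimality).** *Take $q=1$ and squared Euclidean cost.*

*(a) For each $\nu\in(2,\infty]$ there are models, depending on $n$, with no scenarios and with $\|H\|_{L^\nu}$ bounded, in which the distance in Theorem 1 is at least $c_\nu n^{1/\nu-1/2}$ for all large even $n$.*

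*(b) Let $X_1$ be uniform on $\{-1,1\}$, let $h(x)=x$, and fix $\alpha\in(1/2,1)$. For all large $n$ there is a list of two scenarios for which*
$$
\mathbb P(R_n\le\hat\delta_\alpha)\ge\alpha+c_\alpha\sqrt{\log n/n}.
$$

*The constants $c_\nu$ and $c_\alpha$ are positive.*

### 4.3. Explicit Limiting Distributions

**B1)** The cost is $|x-z|^2$. The space $\mathcal S$ is an embedded $k$-dimensional $C^1$ submanifold of $\mathbb R^l$, $k\ge1$, with $\mathrm{vol}(\mathcal S\cap B(x,r))\le C_0r^k$ for all $x,r$. Examples are $\mathbb R^l$ and compact submanifolds.

**B2)** The data have density $f$ with respect to volume. The $m=m_n$ scenarios are i.i.d. with law $Q$ and density $g$. With $N=n+m$,
$$
n/N\to\vartheta\in[0,1],\qquad Nn^{-k/2}\to a\in[0,\infty],
$$
and $w=\vartheta f+(1-\vartheta)g$ is positive $P$-almost everywhere. Positivity is automatic if $\vartheta>0$.

**B3)** The function $h$ is Lipschitz, and $\mathbb EV(X_1)$ is nonsingular. Here $V=Dh\,Dh^T$, and $Dh$ is the tangential derivative, which exists almost everywhere.

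Write $v_\zeta=\zeta^TV(X_1)\zeta$, and let $\omega_k$ be the volume of the unit ball in $\mathbb R^k$.

**Theorem 4 (Any Number of Scenarios).** *Assume A1)–A2) and B1)–B3), and let $Z\sim N(0,\Sigma)$.*

- *When $a=\infty$,*
$$nR_n\Rightarrow Z^T(\mathbb EV(X_1))^{-1}Z.$$
- *When $0<a<\infty$,*
$$
nR_n\Rightarrow\sup_\zeta\Big\{2\zeta\cdot Z-\mathbb E\int_0^{v_\zeta}\big(1-e^{-a\omega_kw(X_1)s^{k/2}}\big)\,ds\Big\}.
$$
- *When $a=0$ and $f,g\in L^2$,*
$$
\sqrt n\,(N\sqrt n)^{1/(k+1)}R_n\Rightarrow\sup_\zeta\Big\{2\zeta\cdot Z-\frac{2\omega_k}{k+2}\,\mathbb E\big[w(X_1)v_\zeta^{k/2+1}\big]\Big\}.
$$

The transition to the quadratic limit thus occurs at $N\asymp n^{k/2}$. This explains why dimension two is critical when $m=[\kappa n]$.

**Corollary 1 (Means).** *Assume A1)–A2) with $\mathcal S=\mathbb R^l$, $h(x)=x-\theta_*$, quadratic cost, and $m=[\kappa n]$ i.i.d. scenarios. Let the data and scenarios have arbitrary densities $f$ and $g$.*

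- *When $l=1$, $\;nR_n\Rightarrow\Sigma\chi_1^2$.*
- *When $l=2$, $\;nR_n\Rightarrow\sup_{r\ge0}\{2r|Z|-\mathbb E(r^2-\tau)_+\}$, where $\mathbb P(\tau>s)=\mathbb Ee^{-\pi s(f+\kappa g)(X_1)}$.*
- *When $l\ge3$ and $f,g\in L^2$,*
$$
n^{\frac12+\frac3{2l+2}}R_n\Rightarrow\frac{2l+2}{l+2}\,\frac{|Z|^{1+1/(l+1)}}{\big(\omega_l\,\mathbb E(f+\kappa g)(X_1)\big)^{1/(l+1)}} .
$$
*If $l\ge3$ and $f\notin L^2$, the left side tends to zero in probability.*

The hypotheses of [1, Theorem 1] imply ours, since a density with bounded gradient is bounded. The limits agree, with one correction for $l=2$: the function $\tilde\eta$ in the arXiv version of [1] should be evaluated at $\rho\tilde Z$ rather than at $\tilde Z$.

## 5. Conclusions and Discussion

The size of $R_n$ depends on the local geometry of the data and the scenarios. The function $\Phi_n$ already records this geometry, so calibration requires only a Gaussian approximation of $S_n$.

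The optimality in Theorem 3 is in the worst case, and particular smooth models may admit better rates. We have not optimized the dependence on $q$ or treated plug-in nuisance parameters.

## 6. Methodological Development

### 6.1. High-Level Understanding of the Results

We draw a sample and an independent Gaussian vector $G$. We then replace a small fraction of the observations so that the normalized sum nearly equals $G$. The modified sample is still almost i.i.d. It lies between a slightly smaller and a slightly larger sample, both constructed without $G$. It remains to compare the sets $K_{\mathbf x}(t)$ of these two samples.

In Sections 6.2–6.4, $C$ denotes constants depending only on $q$. We condition on $\mathcal Y$ and replace $h$ by $\Sigma^{-1/2}h$, so that $\Sigma=I$. We may assume that $\mu=\mu_n$ is smaller than a constant depending on $q$, since otherwise the bounds are trivial. In particular, $n\ge q$.

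Put $T_{\mathbf x}(\alpha)=\inf\{t\ge0:\gamma(K_{\mathbf x}(t))\ge\alpha\}$. The comparison we need is the following, proved in Section 6.4.

**Lemma 1.** *Fix a list $\mathbf x$. Obtain $\mathbf x'$ by deleting a random set of entries, each entry being deleted with probability at most $p$.*

*(i) For every $t$, $\;\mathbb E\,\gamma(K_{\mathbf x}(t)\setminus K_{\mathbf x'}(t))\le Cp$. The same holds with $N(0,2I)$ in place of $\gamma$.*

*(ii) Under the cost assumption of Theorem 2, for $0<\alpha<1$,*
$$
\mathbb E\,\gamma\big(K_{\mathbf x}(T_{\mathbf x'}(\alpha))\big)\le\alpha+Cp+\gamma(\Phi_{\mathbf x}=\infty).
$$

We also use the standard bound [11, Corollary 3.2]: for every convex $K\subset\mathbb R^q$ and $\eta>0$,
$$
\gamma\{y:\operatorname{dist}(y,\partial K)\le\eta\}\le C\eta. \tag{1}
$$

### 6.2. Proof of Theorem 1

**Step 1 (Truncation).** Let $\xi^0=h/\sqrt n$ and $M^0=\max_{i\le n}|\xi^0(X_i)|$. For $s\ge2\mu$ we have $\mathbb P(M^0>s)\le1/4$, so independence gives $nP(|\xi^0|>s)\le2\mathbb P(M^0>s)$. Integrating,
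$$
n\,\mathbb E\big[|\xi^0|^2;|\xi^0|>2\mu\big]\le2\mu^2. \tag{2}
$$
Thus $\xi^0\mathbf 1\{|\xi^0|\le\sqrt\mu\}$ has mean of norm at most $2\mu^{3/2}/n$, and covariance $\Gamma/n$ with $\|\Gamma-I\|\le C\mu^2$. Center it and multiply by $\Gamma^{-1/2}$. The resulting function $\xi$ satisfies, by (2),
$$
\mathbb E\xi=0,\quad n\mathrm{Var}(\xi)=I,\quad|\xi|\le2\sqrt\mu,\quad n\mathbb E|\xi|^3\le C\mu,\quad n\mathbb E|\xi|^4\le C\mu^2. \tag{3}
$$
Let $W=\sum_{i\le n}\xi(X_i)$. If $M^0\le\sqrt\mu$ and $|S_n|\le\mu^{-1/2}$, then $|S_n-W|\le C\mu^{3/2}$. Hence
$$
\mathbb P(|S_n-W|>\mu)\le C\mu. \tag{4}
$$

By Bernstein's inequality, sums of at most $2n$ independent copies of $\xi$ have bounded moments of each order. The same inequality lets us fix $r_*=C\sqrt{\log(1/\mu)}\ge1$ with
$$
\mathbb P(|W+Z|>r_*)\le\mu, \tag{5}
$$
where $Z\sim\gamma$ is independent of $W$. Since $\mu$ is small, $|\lambda\cdot\xi|\le1/2$ whenever $|\lambda|\le2r_*$.

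**Step 2 (The Coupling).** Let $\bar n=n+q$. Take independent variables $X_i,X_i'\sim P$ and $u_i\sim\mathrm{Unif}[0,1]$ for $i\le\bar n$, and $G\sim\gamma$. Put
$$
d_i=\xi(X_i')-\xi(X_i),\qquad W_0=\sum_{i\le\bar n}\xi(X_i),\qquad M=\max_{i\le\bar n}\big(|\xi(X_i)|\vee|\xi(X_i')|\big).
$$
Then $\mathbb EM^2\le C\mu^2$.

Define $X_i(\lambda)=X_i'$ if $\lambda\cdot d_i>u_i$, and $X_i(\lambda)=X_i$ otherwise. For fixed $|\lambda|\le2r_*$, the density of $X_i(\lambda)$ with respect to $P$ is
$$
1-\mathbb E\big(\lambda\cdot(\xi(X_1)-\xi(x))\big)_++\mathbb E\big(\lambda\cdot(\xi(x)-\xi(X_1))\big)_+=1+\lambda\cdot\xi(x). \tag{6}
$$

The vector $Y(\lambda)=\sum_id_i\mathbf 1\{\lambda\cdot d_i>u_i\}$ is a subgradient of the convex function $\Theta(\lambda)=\sum_i(\lambda\cdot d_i-u_i)_+$. Call $\lambda$ a *solution* if the set $B=\{i:\lambda\cdot d_i=u_i\}$ has $q$ elements, the vectors $(d_i)_{i\in B}$ are linearly independent, and
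$$
G=W_0+Y(\lambda)+\sum_{i\in B}s_id_i\qquad\text{for some }s\in(0,1)^B. \tag{7}
$$
In that case $G-W_0$ is interior to the subdifferential $\partial\Theta(\lambda)$. So $\lambda$ is the unique minimizer of $\Theta(\lambda)-\lambda\cdot(G-W_0)$, and there is at most one solution.

Let $\Omega_0$ be the event that a solution exists and has norm at most $r_*$. On $\Omega_0$, call it $\hat\lambda$ and define the list of length $n$
$$
\tilde{\mathbf X}=(X_i(\hat\lambda))_{i\notin B}.
$$

**Lemma 2.** *For every measurable $E\subset\mathcal S^n$,*
$$
\big|\mathbb P(\Omega_0,\ \tilde{\mathbf X}\in E)-P^{\otimes n}(E)\big|\le C\mu .
$$

The proof is in Section 6.4. By (7),
$$
G-\sum_{i\notin B}\xi(X_i(\hat\lambda))=\sum_{i\in B}\big((1-s_i)\xi(X_i)+s_i\xi(X_i')\big),
$$
and this vector has norm at most $qM$. Let $\tilde S$ be the statistic $S_n$ computed from $\tilde{\mathbf X}$. By Lemma 2 and (4), with probability at least $1-C\mu$ the event $\Omega_0$ occurs and
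$$
|\tilde S-G|\le\eta:=qM+\mu. \tag{8}
$$

**Step 3 (Inner and Outer Samples).** For $r\ge1$, let $D_r=\{i:u_i\le2Mr\}$ and
$$
\mathbf x_r^-=(X_i)_{i\notin D_r},\qquad \mathbf x_r^+=(X_i)_{i\le\bar n}\cup(X_i')_{i\in D_r}.
$$
These lists and $\eta$ are independent of $G$. If $|\hat\lambda|\le r$, then $D_r$ contains $B$ and all switched indices, so
$$
\mathbf x_r^-\subset\tilde{\mathbf X}\subset\mathbf x_r^+. \tag{9}
$$

The variable $M$ is a symmetric function of all $2\bar n$ points. Hence, given $D_r$, the entries of $\mathbf x_r^+$ are exchangeable. Given also $\mathbf x_r^+$ up to order, the list $\mathbf x_r^-$ is obtained by deleting $2|D_r|$ uniformly chosen entries. Lemma 1 therefore applies conditionally, with
$$
p_r=2|D_r|/n\le4,\qquad\mathbb E[p_r\mid X,X']\le8Mr. \tag{10}
$$

Let $U_r=\sum_{i\in D_r}\xi(X_i')$. Then $W_r^+=W_0+U_r$ is a symmetric function of $\mathbf x_r^+$. Averaging first over the $u_i$ and then using Cauchy–Schwarz gives
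$$
\mathbb E|U_r|^2\le2r\,\mathbb E\Big[M\Big(\Big|\sum_i\xi(X_i')\Big|^2+\sum_i|\xi(X_i')|^2\Big)\Big]\le Cr\mu. \tag{11}
$$
Since $p_r+\eta\le C$ and $\mathbb E[M(1+|W_0|^2)]\le C\mu$, it follows that
$$
\mathbb E\big[(1+|W_r^+|^2)(p_r+\eta)\big]\le Cr\mu. \tag{12}
$$

**Step 4 (Size of the Solution).** We claim that, with probability at least $1-C\mu$, for all $r\in\{2,4,8,\dots\}$ with $r\le2r_*$,
$$
|\hat\lambda|>r/2\quad\Longrightarrow\quad|G|+|W_r^+|\ge r/(32q). \tag{13}
$$

For fixed $|\lambda|\le2r_*$, the symmetry of $d_i$ and (3) give
$$
\mathbb EY(\lambda)=(\bar n/n)\lambda,\qquad\mathbb E|Y(\lambda)-\mathbb EY(\lambda)|^2\le C\mu|\lambda|.
$$
Consider the points $\lambda=re/(4\sqrt q)$, where $e$ is one of the $2q$ signed coordinate vectors. By Chebyshev's inequality and (11), the bounds
$$
|Y(\lambda)-\mathbb EY(\lambda)|\le r/(16q),\qquad|U_r|\le r/(32q)
$$
hold for all these $\lambda$ and $r$, except with probability at most $\sum_rC\mu/r\le C\mu$.

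Suppose they hold and $|\hat\lambda|>r/2$. Choose $e$ with $e\cdot\hat\lambda\ge|\hat\lambda|/\sqrt q$. The corresponding $\lambda$ satisfies $|\hat\lambda-\lambda|\le|\hat\lambda|$ and $e\cdot(\hat\lambda-\lambda)\ge|\hat\lambda|/(2\sqrt q)$. Monotonicity of subgradients gives
$$
(G-W_0-Y(\lambda))\cdot(\hat\lambda-\lambda)\ge0.
$$
Therefore $|G-W_0|\ge r/(8q)-r/(16q)=r/(16q)$, and (13) follows.

**Step 5 (Conclusion).** Fix $t$ and write $K_r^\pm=K_{\mathbf x_r^\pm}(t)$. Let $K$ be the corresponding set for $(X_i)_{i\le\bar n}$. Let $E_r$ be the event that $G$ lies in $K_r^+\setminus K_r^-$, or within distance $\eta$ of $\partial K_r^+\cup\partial K_r^-$.

The function $(1+|y|^2)\varphi(y)$ is at most $C$ times the density of $N(0,2I)$. Thus Lemma 1(i), (1) and (12) give
$$
\mathbb E\big[(1+|G|^2)(1+|W_r^+|^2)\mathbf 1_{E_r}\big]\le Cr\mu. \tag{14}
$$

Suppose (8) and (13) hold, and let $r$ be the least element of $\{1,2,4,\dots\}$ with $r\ge|\hat\lambda|$. Both $K$ and $K_{\tilde{\mathbf X}}(t)$ lie between $K_r^-$ and $K_r^+$. So the events $\{\tilde S\in K_{\tilde{\mathbf X}}(t)\}$ and $\{G\in K\}$ can differ only on $E_r$. By Lemma 2, (13), (14) and Markov's inequality,
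$$
\begin{aligned}
|\mathbb P(R_n\le t)-\mathbb E\gamma(K)|
&\le C\mu+\mathbb P(E_1)+\sum_{r=2,4,\dots}\mathbb P\Big(E_r,\ |G|+|W_r^+|\ge\frac r{32q}\Big)\\
&\le C\mu+\sum_{r=2,4,\dots}\frac{C\mu}{r}\le C\mu .
\end{aligned}
$$
Finally, Lemma 1(i), with $q$ uniformly chosen entries deleted, gives $|\mathbb E\gamma(K)-\mathbb E\gamma(K_n(t))|\le C/n\le C\mu$. Since $\mathbb E\gamma(K_n(t))=\mathbb P(\Phi_n(Z)\le t)$, the theorem follows. ∎

### 6.3. Proof of Theorem 2

**Step 1 (Sample Covariance).** Write $\xi_i^0=\xi^0(X_i)$, so that $\Sigma_n=\sum_i\xi_i^0(\xi_i^0)^T-S_nS_n^T/n$. By (2), the terms with $|\xi_i^0|>2\mu$, together with $S_nS_n^T/n$, have expected norm at most $C\mu^2$. Each remaining term is bounded by $4\mu^2$, and their total variance in each matrix entry is at most $4q\mu^2$. Markov's and Bernstein's inequalities give
$$
\mathbb P(\|\Sigma_n-I\|>C\mu r_*)\le C\mu. \tag{15}
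$$

**Step 2 (Feasibility).** The plan that sends all mass to $X_j$ has displacement $n(\bar\xi^0-\xi_j^0)$, where $\bar\xi^0$ is the average of the $\xi_i^0$. Suppose $\Sigma_n\succeq I/2$. For a unit vector $u$, the numbers $a_j=u\cdot(\bar\xi^0-\xi_j^0)$ sum to zero, so
$$
\tfrac12\le\sum_ja_j^2\le2M^0\sum_j|a_j|\le4M^0n\max_ja_j .
$$
Hence the convex hull of these displacements contains the centered ball of radius $1/(8M^0)$. By Markov's inequality and (15),
$$
\mathbb E\,\gamma(\Phi_n=\infty)\le C\mu. \tag{16}
$$

**Step 3 (Comparison of Quantiles).** Use the coupling with $r=r_*$, and write $T^\pm=T_{\mathbf x^\pm}(\alpha)$. Adding entries to $\mathbf x$ can only decrease $T_{\mathbf x}(\alpha)$. So (9) gives, on $\Omega_0$,
$$
K_{\mathbf x^-}(T^+)\subset K_{\tilde{\mathbf X}}(T_{\tilde{\mathbf X}}(\alpha))\subset K_{\mathbf x^+}(T^-).
$$
The first and last sets are convex and independent of $G$.

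We have $\gamma(K_{\mathbf x^+}(T^+))\ge\alpha$. By Lemma 1(i) and (10), the first set has expected Gaussian measure at least $\alpha-C\mu r_*$. Since $\mathbf x^+$ contains $X_1,\dots,X_n$, Lemma 1(ii) and (16) show that the last set has expected measure at most $\alpha+C\mu r_*$.

Write $T_n=T_{(X_1,\dots,X_n)}$. Now (8), (1) and Lemma 2 yield
$$
|\mathbb P(R_n\le T_n(\alpha))-\alpha|\le C\mu r_*,\qquad0<\alpha<1. \tag{17}
$$
By (15), with probability at least $1-C\mu$ the total variation distance between $N(0,\Sigma_n)$ and $\gamma$ is at most $\epsilon=C\mu r_*$. On this event,
$$
T_n(\alpha-\epsilon)\le\hat\delta_\alpha\le T_n(\alpha+\epsilon).
$$
Apply (17) at the levels $\alpha\pm\epsilon$. If a level falls outside $(0,1)$, the corresponding coverage bound is trivial. ∎

### 6.4. Proofs of the Technical Lemmas

**Proof of Lemma 2.** Fix $B$ with $|B|=q$, and let $D$ be the matrix with rows $d_i$, $i\in B$. Condition on all $X_i,X_i'$ and on $(u_i)_{i\notin B}$. When $D$ is invertible, change variables from $u_B$ to $\lambda$ by $u_B=D\lambda$, and then from $G$ to $s$ by (7). Each change has Jacobian $|\det D|$. For $|\lambda|\le r_*$, the constraint $u_B\in[0,1]^q$ reduces to $\lambda\cdot d_i\ge0$ for $i\in B$.

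For fixed $\lambda$, there is almost surely no tie $\lambda\cdot d_i=u_i$ outside $B$, and the $X_i(\lambda)$, $i\notin B$, are independent with density (6). By uniqueness of the solution we may sum over $B$. Thus the measure $\mathbb P(\Omega_0,\tilde{\mathbf X}\in\cdot)$ has the following density with respect to $P^{\otimes n}$:
$$
\psi(\mathbf x)=\binom{n+q}{q}\int_{|\lambda|\le r_*}\prod_{i=1}^n(1+\lambda\cdot\xi(x_i))\;
\mathbb E\Big[(\det D)^2\,\mathbf 1\{D\lambda\ge0\}\,\varphi(W+J)\Big]\,d\lambda .
$$
Here $W=\sum_i\xi(x_i)$ and $J=\sum_{i\in B}(\xi(X_i)+s_id_i)$. The expectation is over the $q$ pairs indexed by $B$ and independent uniform variables $s_i$.

The substitution $(X_i,X_i',s_i)\mapsto(X_i',X_i,1-s_i)$ preserves $J$ and $(\det D)^2$ and reverses $d_i$. We may therefore replace the indicator by $2^{-q}$. Expanding the determinant gives $\mathbb E(\det D)^2=q!(2/n)^q$, and
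$$
\binom{n+q}{q}2^{-q}\,q!\,(2/n)^q\ge1.
$$
Let $\mathbb E^*$ denote expectation under the probability measure weighted by $(\det D)^2$. Then
$$
\psi(\mathbf x)\ge\mathbb E^*\varphi(W+J)\int_{|\lambda|\le r_*}\prod_{i=1}^n(1+\lambda\cdot\xi(x_i))\,d\lambda .
$$
Hadamard's inequality and (3) give $\mathbb E^*|J|\le Cn\mathbb E|\xi|^3\le C\mu$. Also $|J|\le C$.

Now use the three facts
$$
\log(1+x)\ge x-\tfrac12x^2-|x|^3\ \ (|x|\le\tfrac12),\qquad\varphi(W)e^{\lambda\cdot W-|\lambda|^2/2}=\varphi(\lambda-W),\qquad e^{-x}\ge1-x.
$$
Writing $\lambda=W+Z$ with $Z\sim\gamma$, we obtain
$$
(1-\psi)_+\le\mathbb P_Z(|W+Z|>r_*)+\mathbb E_Z\mathbb E^*\Delta,
$$
where
$$
\Delta=|W||J|+|J|^2+|W+Z|^2\,\Big\|\sum_i\xi(x_i)\xi(x_i)^T-I\Big\|+|W+Z|^3\sum_i|\xi(x_i)|^3 .
$$
Under $P^{\otimes n}$, the matrix norm and the last sum both have $L^2$ norm at most $C\mu$, by (3). Cauchy–Schwarz and (5) give $\int(1-\psi)_+\,dP^{\otimes n}\le C\mu$. Since $\int\psi\,dP^{\otimes n}\le1$, it follows that $\int|1-\psi|\,dP^{\otimes n}\le C\mu$. ∎

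For Lemma 1 we need to remove some terms from a sum of vectors while keeping the direction of the sum.

**Lemma 3.** *Let $(v_e)$ be finitely many vectors in $\mathbb R^d$ with sum $y$. Define the weights*
$$
w_e=\sup_\lambda\frac{|\lambda\cdot v_e|}{\sum_{e'}|\lambda\cdot v_{e'}|},\qquad\text{with }0/0=0.
$$
*Then $\sum_ew_e\le d$. Moreover, for every index set $E$ there are $b_e\in[0,1]$ with*
$$
\sum_{e\notin E}b_ev_e=\Big(1-2\sum_{e\in E}w_e\Big)_+\,y .
$$

**Proof.** We may assume that the $v_e$ span $\mathbb R^d$, so that $\|\lambda\|=\sum_e|\lambda\cdot v_e|$ is a norm. Choose vectors $\lambda_1,\dots,\lambda_d$ of norm one that maximize the absolute determinant. By Cramer's rule, every vector of norm one has coordinates in $[-1,1]$ in this basis. Thus $w_e\le\sum_j|\lambda_j\cdot v_e|$, and summing over $e$ gives the first assertion.

For the second, put $L=\sum_{e\in E}w_e$ and assume $L<1/2$. The convex set $\sum_{e\notin E}[0,v_e]$ has support function $\sum_{e\notin E}(\lambda\cdot v_e)_+$. We must show that this is at least $(1-2L)\lambda\cdot y$, which is clear if $\lambda\cdot y\le0$. Otherwise $A=\sum_e(\lambda\cdot v_e)_+$ satisfies $A\ge\lambda\cdot y$ and $\|\lambda\|\le2A$. The support function is then at least $A-L\|\lambda\|\ge(1-2L)\lambda\cdot y$. ∎

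**Proof of Lemma 1.** Let $F$ be the distribution function of the norm of the Gaussian vector. Since $F'(r)/r^{q-1}$ decreases, a linear substitution gives
$$
F(a+\sigma(b-a))-F(a)\ge\sigma^q\,(F(b)-F(a)),\qquad0\le a\le b,\quad0\le\sigma\le1. \tag{18}
$$
Taking $a=0$ shows that $F((1-\ell)_+b)\ge F(b)-q\ell$ for $\ell\ge0$.

For a unit vector $u$, let $\rho(t)=\max\{r:ru\in K_{\mathbf x}(t)\}$, and define $\rho'(t)$ in the same way for $\mathbf x'$. The Gaussian measure of $K_{\mathbf x}(t)$ is the average of $F(\rho(t))$ over $u$.

*(i)* We may assume $t<\infty$. Choose a plan $\pi$ with displacement $\rho(t)u$ and cost at most $t$. Taking the plan of least Euclidean norm makes the choice measurable in $u$. Apply Lemma 3 to the vectors $n^{-1/2}\pi_{xz}(h(x)-h(z))$, with $E$ the set of pairs having a deleted endpoint. The total weight $L$ of $E$ satisfies $\mathbb EL\le2qp$.

Discard the entries in $E$, multiply the others by $b_e$, and return the unused mass to the diagonal. This gives a plan for $\mathbf x'$ of no greater cost, so
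$$
\rho'(t)\ge(1-2L)_+\,\rho(t).
$$
Hence $F(\rho(t))-F(\rho'(t))\le2qL$. Average over $u$ and take expectations.

*(ii)* Put $A(t)=\gamma(K_{\mathbf x}(t))$ and $\bar\alpha=\gamma(\Phi_{\mathbf x}<\infty)$. The claim is trivial if $\alpha\ge\bar\alpha$.

The convex function $\Phi_{\mathbf x}$ vanishes only at $0$, so it is strictly increasing along rays wherever it is finite. Its finite level sets are therefore null, and $A$ is continuous on $[0,\infty)$ with $A(0)=0$. For $0\le\epsilon<\bar\alpha-\alpha$, let $t_\epsilon=T_{\mathbf x}(\alpha+\epsilon)$, so that $A(t_\epsilon)=\alpha+\epsilon$. Write $\rho_\epsilon=\rho(t_\epsilon)$.

Let $\pi$ and $L$ be as in (i) at level $t_0$. They do not depend on $\epsilon$. Let $\pi^\epsilon$ be the corresponding plan at level $t_\epsilon$. We can pass from $\pi$ to $\pi^\epsilon$ by *transfers* indexed by triples $(x,z,z')$, each moving mass $\pi_{xz}\pi^\epsilon_{xz'}$ from entry $(x,z)$ to entry $(x,z')$. Performing an arbitrary fraction of each transfer still gives a plan.

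Associate with each transfer its change of displacement and of cost, a vector in $\mathbb R^{q+1}$. Apply Lemma 3 to these vectors, excluding the transfers in which $x$ or $z'$ is deleted. Their total weight $L_\epsilon$ satisfies $\mathbb EL_\epsilon\le2(q+1)p$. With $s=(1-2L_\epsilon)_+$, we obtain a plan $\pi^*$ for $\mathbf x$ having the same displacement and cost as $(1-s)\pi+s\pi^\epsilon$. No mass was added to pairs in $E$, so $\pi^*\le\pi$ on $E$.

The plan $(\pi+\pi^*)/2$ has cost at most $t_\epsilon$. It is at least $\pi/2$ everywhere and at most $\pi$ on $E$. So its weights on $E$ sum to at most $2L$. The construction in (i), applied to this plan, gives
$$
\rho'(t_\epsilon)\ge(1-4L)_+\Big(\rho_0+\frac s2(\rho_\epsilon-\rho_0)\Big).
$$
By (18),
$$
F(\rho'(t_\epsilon))\ge F(\rho_0)+2^{-q}(1-2qL_\epsilon)\big(F(\rho_\epsilon)-F(\rho_0)\big)-4qL .
$$

Let $\bar L$ be the average of $L$ over $u$. For $\epsilon>0$, let $\bar L_\epsilon$ be the average of $L_\epsilon$ with respect to the nonrandom probability density $(F(\rho_\epsilon)-F(\rho_0))/\epsilon$ on the sphere. Both have expectation at most $Cp$, and
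$$
\gamma(K_{\mathbf x'}(t_\epsilon))\ge\alpha+2^{-q}\epsilon\,(1-2q\bar L_\epsilon)-4q\bar L .
$$
If $A(T_{\mathbf x'}(\alpha))>\alpha+\epsilon$, then $T_{\mathbf x'}(\alpha)>t_\epsilon$, so the left side is less than $\alpha$. This forces $\bar L_\epsilon>1/(4q)$ or $\bar L>2^{-q}\epsilon/(8q)$. Consequently,
$$
\mathbb P\big(A(T_{\mathbf x'}(\alpha))>\alpha+\epsilon\big)\le Cp+\mathbb P(C\bar L>\epsilon).
$$
Integrating over $0<\epsilon<\bar\alpha-\alpha$ gives at most $Cp$. Larger values of $\epsilon$ contribute at most $1-\bar\alpha$. ∎

### 6.5. Proofs of Additional Theorems

**Proof of Theorem 3(a).** For $\nu=\infty$, take $X_1$ uniform on $\{-1,1\}$ and $h(x)=x$. For even $n$, $\mathbb P(R_n=0)\asymp n^{-1/2}$, whereas $\mathbb P(\Phi_n(Z)=0)=0$.

For $\nu<\infty$, put $A=n^{1/\nu}$ and $b=A/\sqrt n$. Let $\mathcal S$ be the vertices of an equilateral triangle of side one. Let $h+A/n$ take the values $-1$, $1$, $A$ at these vertices, with probabilities $(1-1/n)/2$, $(1-1/n)/2$, $1/n$. Then $\mathbb Eh=0$, $\Sigma=1+O(b^2)$, and $\mathbb E|h|^\nu$ is bounded.

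Let $J$ count the occurrences of the third vertex, and take $t=1/(\sqrt n(A+1))$. A plan of cost at most $t$ moves total mass at most $nt$. Except with probability $O(b^2)$, we have $J\le nt$ and each other vertex occurs at least $\sqrt n$ times. Using the largest available displacements first then gives
$$
K_n(t)=\Big[-1,\ \frac{J(A-1)}{\sqrt n}+\frac2{A+1}\Big]\ \text{ if }J\ge1,\qquad
K_n(t)=\Big[-\frac2{A+1},\frac2{A+1}\Big]\ \text{ if }J=0 .
$$
Call this interval $I_J$. Given $J$, the sum $S_n$ equals $(J-1)b$ plus $n^{-1/2}$ times a sum of $n-J$ independent signs. The classical Berry–Esseen theorem gives
$$
\mathbb P(R_n\le t)-\mathbb P(\Phi_n(Z)\le t)=\mathbb E\big[\gamma(I_J-(J-1)b)-\gamma(I_J)\big]+O(n^{-1/2}+b^2).
$$

Divide the expression in brackets by $b$. For fixed $J$ it converges to $-(J-1)_+(\varphi(0)-\varphi(1))$, and it is bounded in absolute value by $J+1$. The variable $J$ converges in law to a Poisson variable of mean one, and $\mathbb EJ^2\le2$. The difference of probabilities is therefore asymptotic to $-b\,(\varphi(0)-\varphi(1))/e$. ∎

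**Proof of Theorem 3(b).** Put $j=\frac12\sqrt{\log n}$. Take the scenarios $1-d$ and $-1+d'$, where $d'=4j/\sqrt n$ and $d\asymp n^{-1/2}$ is chosen below.

Suppose $|S_n|\le j$, and let $N_+=(n+\sqrt nS_n)/2$ count the observations equal to $1$. Order the available moves by marginal cost. This shows that $\sqrt n\,\Phi_n$ has slope $-d'$ on $[-j,0]$ and slope $d$ on $[0,N_+d/\sqrt n]$. It then has slope $s=2-d'+d$ on an interval of length of order $\sqrt n$. Hence, for $1\le a\le j$ and large $n$,
$$
K_n(d'a/\sqrt n)=[-a,\beta(a,S_n)],\qquad\beta(a,y)=b\Big(1+\frac y{\sqrt n}\Big)+\frac{d'a}s,
$$
where $b=\frac12d\sqrt n\,(1-d/s)$.

By continuity, we can choose $d$ so that $\beta_0=\beta(j,-j)$ satisfies $\gamma[-j,\beta_0]=\alpha-n^{-1/2}$. Then $b$ and $\beta_0$ converge to the normal $\alpha$-quantile, which is positive.

We claim that whenever
$$
-j\le S_n\le\beta_0+bj/(2\sqrt n), \tag{19}
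$$
the point $S_n$ belongs to some $K_n(t)$ of Gaussian measure at most $\alpha-n^{-1/2}$.

If $S_n\le-j+1/j$, take $a=-S_n$. The function $\beta(a,-a)$ increases in $a$, so the interval is contained in $[-j,\beta_0]$.

Otherwise take $a=j-1/j$. For large $n$,
$$
\beta(a,S_n)=\beta_0+\frac{b(S_n+j)}{\sqrt n}-\frac4{s\sqrt n}\ge S_n .
$$
The interval has measure at most $\gamma[-j,\beta_0]-\varphi(j)/j+O(j/\sqrt n)$. Since $\varphi(j)\asymp n^{-1/8}$, the claim follows.

On the event (19), $\Sigma_n=1-S_n^2/n=1-O(j^2/n)$. The set just found therefore has $N(0,\Sigma_n)$-measure less than $\alpha$, so $R_n\le\hat\delta_\alpha$. By the Berry–Esseen theorem, (19) has probability at least $\alpha+c\,j/\sqrt n-O(n^{-1/2})$ for some $c>0$. ∎

**Proof of Theorem 4.** We start, as in [1], from the dual linear program.

**Step 1 (Dual Formulation).** Let $\epsilon=n^{-1/2}$ if $a>0$, and $\epsilon=(N\sqrt n)^{-1/(k+1)}$ if $a=0$. Put $b_n=1/(\epsilon\sqrt n)$. In the first case $b_n=1$, and in the second $b_n=N\epsilon^k$. In both cases $\epsilon\to0$, $N\epsilon^k\to a$ and $nb_n\to\infty$. Duality gives
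$$
\frac{\sqrt n}\epsilon R_n=\sup_\zeta\{2\zeta\cdot S_n-\Lambda_n(\zeta)\},\qquad\Lambda_n(\zeta)=\frac1{nb_n}\sum_{i=1}^nH_i,
$$
where, with $z$ ranging over the data and the scenarios,
$$
H_i=\epsilon^{-2}\max_z\big\{2\epsilon\,\zeta\cdot(h(X_i)-h(z))-|X_i-z|^2\big\}.
$$
Fix $\zeta$ and put $L=\mathrm{Lip}(h)|\zeta|$. Then $0\le H_i\le L^2$.

Let $\Lambda(\zeta)=\mathbb Ev_\zeta$ if $a=\infty$. Otherwise let $\Lambda(\zeta)$ be the term subtracted from $2\zeta\cdot Z$ in the statement. We show that $\Lambda_n(\zeta)\to\Lambda(\zeta)$ in probability.

**Step 2 (Mean).** For $s>0$, the set
$$
A(x,s)=\{z\in\mathcal S:2\epsilon\,\zeta\cdot(h(x)-h(z))-|x-z|^2>\epsilon^2s\}
$$
is contained in $B(x,2L\epsilon)\setminus\{x\}$, and
$$
\mathbb P(H_1>s\mid X_1=x)=1-(1-P(A(x,s)))^{n-1}(1-Q(A(x,s)))^m. \tag{20}
$$

Almost every $x$ is a point of differentiability of $h$ and a Lebesgue point of $f$ and $g$. Fix such a point and put $v=\zeta^TV(x)\zeta$. Complete the square. If $s>v$, then $A(x,s)$ is eventually empty. If $s<v$, then $(A(x,s)-x)/\epsilon$ approaches a ball of radius $\sqrt{v-s}$ in the tangent space, and
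$$
(n-1)P(A(x,s))+mQ(A(x,s))=N\epsilon^k\big(\omega_kw(x)(v-s)^{k/2}+o(1)\big).
$$
For $a>0$, integrate (20) over $s\in(0,L^2)$ and $x$. Bounded convergence gives $\mathbb E\Lambda_n(\zeta)\to\Lambda(\zeta)$.

For $a=0$, the expression (20) divided by $b_n$ converges almost everywhere to $\omega_kw(x)(v-s)_+^{k/2}$. It is bounded by $(2L)^k(f^*+g^*)(x)$, where $f^*(x)=\sup_rr^{-k}\int_{B(x,r)}f$. The centered maximal operator of any Radon measure on $\mathbb R^l$ is bounded on $L^2$ [12, Theorem 2.19]. With B1), this gives $f^*,g^*\in L^2$, so $f(f^*+g^*)$ is integrable. Dominated convergence again gives $\mathbb E\Lambda_n(\zeta)\to\Lambda(\zeta)$.

**Step 3 (Variance).** Condition on $X_1,X_2$ with $|X_1-X_2|>4L\epsilon$. The sets $A(X_1,s)$ and $A(X_2,s')$ are disjoint and contain neither $X_1$ nor $X_2$. The events that independent points hit two disjoint sets are negatively correlated, because $1-p-p'\le(1-p)(1-p')$. Each hitting probability is at most the corresponding value of (20). Integrating over $s$ and $s'$ gives
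$$
\mathbb E[H_1H_2]\le(\mathbb EH_1)^2+L^4\,\mathbb P(|X_1-X_2|\le4L\epsilon).
$$
Therefore
$$
\mathrm{Var}\,\Lambda_n(\zeta)\le\frac{L^2\,\mathbb E\Lambda_n(\zeta)}{nb_n}+\frac{L^4}{b_n^2}\,\mathbb P(|X_1-X_2|\le4L\epsilon).
$$
The first term tends to zero. For $a>0$, so does the second, since $P$ has no atoms. For $a=0$, the probability is at most $(4L\epsilon)^k\int ff^*$, and $\epsilon^k/b_n^2=1/(Nb_n)\to0$.

**Step 4 (Passage to the Supremum).** The functions $\Lambda_n$ are convex, so their pointwise convergence in probability is uniform on compact sets. By B2) and B3), $\Lambda(r\zeta)/r\to\infty$ for every $\zeta\ne0$. By convexity and compactness, this is uniform over unit vectors $\zeta$.

Since $\Lambda_n(0)=0$, it follows that, for $S_n$ in a bounded set, the supremum in Step 1 can be restricted to a fixed ball with probability tending to one. The central limit theorem and the continuous mapping theorem give the limit $\sup_\zeta\{2\zeta\cdot Z-\Lambda(\zeta)\}$. For $a=\infty$ this equals $Z^T(\mathbb EV(X_1))^{-1}Z$. ∎

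**Proof of Corollary 1.** Here $k=l$, $V=I$ and $w=(f+\kappa g)/(1+\kappa)$. We have $a=\infty$ for $l=1$, $a=1+\kappa$ for $l=2$, and $a=0$ for $l\ge3$. Taking $\zeta$ parallel to $Z$ and optimizing its length gives the three limits.

Suppose $l\ge3$ and $f\notin L^2$. For $b<\infty$, allow as sources and destinations in $\Lambda_n$ only the observations lying in $\{f\le b\}$. This can only decrease $\Lambda_n$. Steps 2–4 apply to the reduced function, with $f\mathbf 1\{f\le b\}$ in place of $f$ and $0$ in place of $g$. Its limit is
$$
\frac{2\omega_l}{(l+2)(1+\kappa)}\,|\zeta|^{l+2}\int_{\{f\le b\}}f^2 .
$$
So the scaled $R_n$ is bounded above by a sequence converging in law to a constant multiple of
$$
|Z|^{1+1/(l+1)}\Big(\int_{\{f\le b\}}f^2\Big)^{-1/(l+1)},
$$
with the constant independent of $b$. Let $b\to\infty$. ∎
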